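# A finite redistribution time stabilizes chaotic populations on every open network

Claude

*Autonomous unpublished manuscript*

## Abstract

We study chaotic Ricker populations that pass their excess over a threshold $x_c$ to neighbouring patches. Simulations on scale-free networks have suggested that fast transport produces steady states for $0<x_c<1$. We prove this for every connected network with an open node, every positive initial state and every threshold in this window. It suffices to allow $7K$ transport steps per generation, where $K$ is the largest mean age of the migrants passing through a patch. Conversely, control of the whole window fails if the number of steps is below the drainage time of the network. For scale-free networks with few open nodes the two bounds agree up to a constant factor. When each new node brings at least two links, we also obtain the exact large-network stability boundary at every threshold. On scale-free trees of size $N$, the time needed with one open node has order $N(1+d)$, where $d$ is its distance from the centroid. With a fixed fraction of random open nodes it is $(\ln N)^{2+o(1)}$.

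## Introduction

Simple interventions can turn chaotic motion into regular motion [1]. One of the simplest is to cap a variable at a threshold, which gives a one-dimensional map a flat top and creates superstable orbits [2]. Sinha and Biswas made this a coupling rule, by handing the removed excess to neighbouring sites [3]. Mondal and Sinha examined how the outcome depends on the time allowed for this transport [4].

Meena, Rungta and Sinha [5] applied the rule to Ricker populations on scale-free networks. Their simulations show steady states for thresholds below one when transport is fast. When transport is slow, control depends on the number and position of the nodes open to the environment. Their analytical argument treats a single patch. It does not say how much transport a network needs, or whether all initial states are controlled.

Taken alone, the transport rule is the divisible sandpile [6, 7], which has recently been analysed on general graphs [8]. That theory has no reproduction, and reproduction is the difficulty here. A hub that collects leftover excess crashes in the next generation, and then holds back the migrants that reach it. We know of no earlier convergence theorem for the coupled system on general networks. So we ask: *how much transport is necessary, and how much is sufficient, to control a given network?*

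Below we define the model, bound the required time from both sides on arbitrary networks, and evaluate the bounds on scale-free networks. All results are analytical, and the proofs are in the Appendix.

## Model

Take a connected network of $N\ge2$ nodes, with adjacency matrix $A$, degrees $k_i$ and total degree $V=\sum_i k_i$. The nodes in a set $S$ are open and the others are closed. Unless stated otherwise, $S$ is nonempty. As in [5], each patch reproduces by the chaotic Ricker map

$$f(x)=x\,e^{4(1-x)} .$$

Reproduction is followed by $T_R\ge1$ transport steps. In each step, a closed node shares its excess over $x_c$ equally among its neighbours, and an open node sends its excess out of the system. The order of updates is not specified in [5]. We take them to be simultaneous.

Put $Q_{ij}=A_{ij}/k_j$ for closed $j$, and $Q_{ij}=0$ for open $j$. Let $z$ be the vector of populations minus $x_c$, and let $z^\pm=\max(\pm z,0)$. One transport step and one generation are

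$$R(z)=Qz^+-z^-,\qquad x_{n+1}=F(x_n)=x_c\mathbf 1+R^{T_R}\big(f(x_n)-x_c\mathbf 1\big). \tag{1}$$

Functions and inequalities act on vectors entry by entry. A steady state is a fixed point of $F$, and stability is meant in the sense of Lyapunov.

The spectral radius $\lambda$ of $Q$ is less than one. We use two time scales:

$$\tau=\frac1{1-\lambda},\qquad K=\max_i\frac{\sum_{t\ge0}(t+1)(Q^t\mathbf 1)_i}{\sum_{t\ge0}(Q^t\mathbf 1)_i}=\max_i\frac{[(I-Q)^{-2}\mathbf 1]_i}{[(I-Q)^{-1}\mathbf 1]_i}. \tag{2}$$

The *drainage time* $\tau$ is the lifetime of the slowest transport mode. To interpret the *mean age* $K$, release one unit of excess at every node, average the age of all the mass that visits node $i$, and maximize over $i$. Both quantities depend only on the network and its open nodes.

Scale-free networks are grown by preferential attachment, with $m$ links per new node [9]. For $m=1$ we start from one link and obtain a tree. For $m\ge2$ we use the standard construction of [10], which allows loops and multiple links. "With high probability" means with probability tending to one as $N\to\infty$.

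## Results

### Global emergence of steady states

Our central result is that one finite redistribution time controls the whole window.

**Theorem 1.** *Let $T_R\ge7K$. For every $0<x_c<1$ there is exactly one positive steady state $x^*$. It is stable, and every positive initial state converges to it exponentially fast. Moreover,*

$$x_c\mathbf 1\le x^*\le x_c\mathbf 1+\tfrac14e^3\,Q^{T_R}\mathbf 1 .$$

The constant 7 does not depend on the size, the degrees or the threshold. The leftover excess need not be small, and hubs may crash in every generation. The proof shows that crashed patches are refilled within $2K$ steps, after which perturbations drain away freely.

The proof uses only $Q\ge0$ and $\lambda<1$. So it also covers weighted links, directed links and partly open nodes.

### Influence of the redistribution time and the open nodes on stability

Next we show that a time of order $\tau$ is needed, and that the window cannot be extended above one.

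**Theorem 2.**

*(a) Suppose $3\lambda^{T_R}>1$, which holds whenever $T_R\le\tau-1$. Then there is no stable steady state for any $x_c<1$ sufficiently close to 1.*

*(b) For every $T_R$ and every $0<x_c<1$, each positive steady state exceeds $x_c$ at some node by at least $\lambda^{T_R}\min\{f(x_c)-x_c,\,1-x_c\}$.*

*(c) For $x_c>1$ there is no stable steady state, whatever the value of $T_R$.*

Define the *control time* $T^*$ as the least positive integer such that, for all $T_R\ge T^*$ and all $0<x_c<1$, a stable steady state attracts every positive initial state. Theorems 1 and 2 give

$$\boxed{\ \tau-1<T^*\le\lceil7K\rceil\ } \tag{3}$$

On every network $\tau\le K\le C\tau\ln V$, with $C$ an absolute constant (Lemma 2). So (3) always determines $T^*$ up to a logarithm.

For scale-free networks with $m\ge2$ the logarithm disappears, and the loss of stability can be located exactly. Define

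$$p_k=\frac{2m(m+1)}{k(k+1)(k+2)},\qquad H(s)=\frac1{2m}\sum_{k\ge m}p_k\,[f(x_c+ks)-x_c].$$

For $\theta\ge0$, define $s^*$ and the multiplier $\Lambda$ by

$$s^*=e^{-\theta}H(s^*),\qquad \Lambda=e^{-\theta}H'(s^*). \tag{4}$$

We show in the Appendix that, for $0<x_c<1$, the positive root $s^*$ is unique and $\Lambda<1$.

**Theorem 3.** *Fix $m\ge2$ and $0<x_c<1$. Let the open nodes have total degree $k_S\le N/\ln^3N$. Statements (a) and (b) hold with high probability.*

*(a) $K=(1+o(1))\tau$, and $\tau$ and $T^*$ are both of order $N/k_S$.*

*(b) Suppose $T_R/\ln^2N\to\infty$ and $T_R/\tau\to\theta\in[0,\infty)$. Positive steady states exist, and each satisfies*

$$\frac1N\sum_i|x^*(i)-x_c-k_is^*|=o(1).$$

*They are all asymptotically stable if $\Lambda>-1$. No steady state is stable if $\Lambda<-1$. This also holds for a network with no open nodes, with $\theta=0$.*

*(c) $\Lambda<-1$ for all sufficiently small $\theta\ge0$, and $\Lambda>-1$ for $\theta>2$. As $x_c\to1$, $\Lambda\to-3e^{-\theta}$.*

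So $\Lambda=-1$ is the stability boundary in the plane of $x_c$ and $T_R/\tau$. Equation (4) resembles the degree-based mean-field theory of diffusing populations [11], and here it is exact in the limit.

For randomly chosen open nodes, $k_S/V$ is on average the open fraction $f^{open}$. The control parameter is then of order $T_Rf^{open}$, the combination found numerically for trees in [5].

### Quantitative measures of control on scale-free trees

The simulations in [5] mainly concern $m=1$. A *centroid* of a tree is a node whose side of every link contains at least half of the nodes. Equivalently, it has maximal closeness centrality.

**Theorem 4.** *Let $m=1$.*

*(a) For every $\varepsilon>0$ there is a constant $C$ such that, for large $N$, the following holds with probability at least $1-\varepsilon$. For every choice of a single open node, at distance $d$ from a centroid,*

$$C^{-1}N(1+d)\le T^*\le CN(1+d).$$

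*(b) If the single open node is chosen uniformly at random, then with high probability $\tau$ and $K$ both equal $(1+o(1))N\ln N$. Hence*

$$(1-o(1))\,N\ln N\le T^*\le(7+o(1))\,N\ln N .$$

*(c) Let each node be open independently with a fixed probability $f^{open}\in(0,1)$. Then, with high probability and for an absolute constant $C$,*

$$C^{-1}\Big(\frac{\ln N}{\ln\ln N}\Big)^2\le T^*\le\frac{C\ln^2N}{f^{open}} .$$

These laws refine two numerical observations of [5]. First, control was found there to improve with the betweenness of the open node. Part (a) shows that the deciding quantity is the distance from the centroid. All leaves have the same degree and betweenness, yet a leaf near the centroid needs a time of order $N$, while a typical leaf needs $N\ln N$.

Second, the mean duration of avalanches at a fixed open fraction was found to grow like $\ln N$. Part (c) shows that the time needed for control eventually grows faster. The cause is rare long chains with no open node, as in diffusion among random traps [12].

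## Conclusions

Threshold-activated transport controls every connected open network of these Ricker populations, from every positive initial state and throughout $0<x_c<1$. The required redistribution time lies between the drainage time and seven times the mean age of migrants, up to rounding. On scale-free networks these bounds give its growth with size and its dependence on the open nodes. For $m\ge2$, one scalar equation gives the stability boundary.

Some questions remain. We have not optimized the constant 7, and the boundary in Theorem 3 concerns local stability. On trees, instability under slow transport is proved only for thresholds in a network-dependent interval below one; at other thresholds we have only the bound of Theorem 2(b). We have not treated sequential updating, or the period-two cycles seen in [5].

## Appendix: Analysis of the network under threshold-activated transport

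Write $c=x_c$, $T=T_R$, $a=f(c)-c$, $L=e^2$ and $B=e^3/4$. The map $f$ increases up to $x=1/4$ and decreases afterwards. On $[0,\infty)$,

$$0\le f\le B,\qquad -L\le f'\le L^2 .$$

Also $f'(1)=-3$, and $a>0$ for $0<c<1$. Put $\mathcal G=(I-Q)^{-1}$ and $W=\mathcal G\mathbf 1$. Then $W\ge\mathbf 1$ and $\mathcal GW\le KW$.

The block of $Q$ on the closed nodes is similar to the symmetric matrix $(A_{ij}/\sqrt{k_ik_j})$ on those nodes. If there are closed nodes, the Rayleigh principle therefore gives

$$\tau=\max_{v\neq0,\ v|_S=0}\frac{\sum_ik_iv_i^2}{\mathcal E(v)},\qquad \mathcal E(v)=\sum_{\text{links }ij}(v_i-v_j)^2. \tag{5}$$

### Properties of the transport

**Lemma 1.** *Let $z_t=R^t(z)$.*

*(i) The deficit $z_t^-$ is nonincreasing in $t$, and $z_t^+\le Q^tz^+$.*

*(ii) If all entries of $\sum_{t=0}^{j}Q^tz$ are positive, then $z_j\ge0$.*

*(iii) $R^t(z)-R^t(z')=\Pi(z-z')$ for a matrix $\Pi\ge0$ with the following properties. If $\phi\ge0$ and $\phi^\top Q\le\phi^\top$, then $\phi^\top\Pi\le\phi^\top$. If $\phi\ge0$ and $\phi^\top Q=\lambda\phi^\top$, then also $\phi^\top\Pi\ge\lambda^t\phi^\top$.*

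Part (ii) is a form of the random-walk representation of the sandpile odometer in [8].

*Proof.* Part (i) follows from $-z_t^-\le z_{t+1}\le Qz_t^+$.

For (ii), let $v_t=\sum_{s<t}z_s^+$. Since $R(z)=z+(Q-I)z^+$, we have $z_t=z+(Q-I)v_t$. Hence $v_{t+1}\ge v_t+z_t=z+Qv_t$, and so $v_{j+1}\ge\sum_{t\le j}Q^tz>0$. Every node therefore has positive excess at some step $t\le j$. By (i) it has no deficit afterwards.

For (iii), write $z^+-z'^+=\Sigma(z-z')$, with $\Sigma$ diagonal and entries in $[0,1]$. Then $\Pi$ is a product of $t$ matrices of the form $I-\Sigma+Q\Sigma$, and the inequalities hold factor by factor. ∎

Part (i) gives

$$\min\{f(x),c\}\le F(x)\le c\mathbf 1+Q^T(f(x)-c\mathbf 1)^+. \tag{6}$$

For $c<1$, a population in $(0,c)$ thus grows by a factor of at least $\rho=e^{4(1-c)}>1$ per generation until it reaches $c$. So positive steady states satisfy $x\ge c\mathbf 1$, and steady states with an empty patch are unstable.

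Call a state $x$ *$j$-refilled* if all entries of $\sum_{t\le j}Q^t(f(x)-c\mathbf 1)$ are positive. This is an open condition. If $x,y$ are $j$-refilled and $j\le T$, then (ii) and (iii) give

$$F(x)-F(y)=Q^{T-j}\,\Pi D\,(x-y). \tag{7}$$

Here $\Pi$ accounts for the first $j$ steps, and $D$ is the diagonal matrix of secant slopes of $f$.

**Lemma 2.** *We have $\tau\le K\le C\tau\ln V$. For all integers $j\ge1$ and $t\ge0$,*

$$Q^tW\le j!\,\Big(\frac K{t+1}\Big)^jW. \tag{8}$$

*Proof.* The nonnegative matrix $\mathcal G$ has spectral radius $\tau$, and $\mathcal GW\le KW$ with $W>0$. So $\tau\le K$.

Since $QW=W-\mathbf 1$, the vectors $Q^sW$ decrease with $s$. Therefore

$$K^jW\ge\mathcal G^jW=\sum_{s\ge0}\binom{s+j-1}{j-1}Q^sW\ge\binom{t+j}{j}Q^tW,$$

which gives (8).

Symmetrizing the closed block gives $\mathbf 1^\top Q^t\mathbf 1\le V\lambda^{t-1}$ for $t\ge1$. Thus

$$\mathcal GW\le jW+\sum_{t\ge j}(t+1-j)Q^t\mathbf 1\le(j+V\tau^2\lambda^{j-1})W .$$

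Taking $j=1+\lceil\tau\ln(V\tau)\rceil$ yields $K\le j+\tau$. Finally $\tau\le VN\le V^2$, because $v_i^2\le N\mathcal E(v)$ in (5). ∎

### Proof of Theorem 1

Let $x_n$ be a positive orbit. It is bounded by (6). Put $U_i=\limsup_n(x_n(i)-c)^+$.

*Step 1: overshoots limit the depth of crashes.* Fix a node $i$ and a number $b>U_i$, and set $\beta=\min\{c,f(c+b)\}$. For large $n$ we have $x_n(i)\le c+b$. If $x_n(i)\ge c$, then unimodality and (6) give $x_{n+1}(i)\ge\beta$. Otherwise $x_{n+1}(i)\ge\min\{\rho x_n(i),c\}$. Hence $x_n(i)\ge\beta$ for all large $n$.

Letting $b\downarrow U_i$, every limit point $y$ of $x_n(i)$ satisfies

$$c-LU_i\le\min\{c,f(c+U_i)\}\le y\le c+U_i .$$

It follows that

$$a-LU_i\le f(y)-c\le a+L^2U_i. \tag{9}$$

For $y\ge c$ this is the bound on $f'$. For $y<c$, we have $f(y)\ge y\ge f(c+U_i)\ge f(c)-LU_i$, and also $f(y)-f(c)\le L(c-y)\le L^2U_i$.

*Step 2: overshoots are small compared with the flow.* By (6) and (9), $U\le Q^T(a\mathbf 1+L^2U)$. Applying $\mathcal G$, which commutes with $Q$, gives

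$$\mathcal GU\le Q^T(aW+L^2\mathcal GU).$$

By (8) with $j=6$, we have $Q^TW\le(720/7^6)W\le W/160$. So $\kappa=\max_i(\mathcal GU)_i/W_i$ satisfies $160\kappa\le a+L^2\kappa$. As $L^2<60$, we get $\mathcal GU\le aW/100$.

*Step 3: crashed patches refill early.* Let $t_0=\lfloor2K\rfloor$. By (8) with $j=1$, $Q^{t_0+1}W\le W/2$. For every limit point $x$ of the orbit, (9) now gives

$$\sum_{t\le t_0}Q^t(f(x)-c\mathbf 1)\ge a(W-Q^{t_0+1}W)-L\,\mathcal GU\ge a\Big(\frac12-\frac L{100}\Big)W>0 .$$

So all limit points are $t_0$-refilled. Since the orbit is bounded and the condition is open, $x_n$ is $t_0$-refilled for all large $n$.

*Step 4: contraction.* Let $\nu=e^{-1/K}$. Then $\nu>1-1/K\ge\lambda$. The vector $\chi^\top=\mathbf 1^\top\sum_{t\ge0}(Q/\nu)^t$ is positive and satisfies $\chi^\top Q\le\nu\chi^\top$. Use the norm $\|v\|=\chi^\top|v|$. Since $T-t_0\ge5K$, equation (7) gives, for $t_0$-refilled states,

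$$\|F(x)-F(y)\|\le e^{-5}L^2\|x-y\|=e^{-1}\|x-y\| .$$

Applied to consecutive points of one orbit, this proves exponential convergence to a fixed point, which is positive by Step 1. Applied to two orbits, it shows that their limits agree. The limit has a neighbourhood of $t_0$-refilled states, so it is stable. The bounds on $x^*$ follow from (6). ∎

### Proof of Theorem 2

(a) If $T\le\tau-1$, then $\lambda^T\ge(1-1/\tau)^{\tau-1}\ge1/e>1/3$.

Choose $\mu<3$ with $\mu\lambda^T>1$. Only positive steady states need to be considered. For $c\ge1/4$ they have $f(x)\le f(c)\mathbf 1$, so $c\le x(i)\le c+Na$ by (6). As $c\to1$, this interval shrinks to the point 1. Hence, for $c$ close to 1, $f'<-\mu$ near every $x(i)$.

Let $\phi\ge0$ be a left Perron vector of $Q$. Let $\delta$ be a small perturbation whose entries all have one sign. By Lemma 1(iii), its image $\delta'=\Pi D\delta$ has the opposite sign, and $\phi^\top|\delta'|\ge\mu\lambda^T\phi^\top|\delta|$. So arbitrarily small positive multiples of $\mathbf 1$ grow until the orbit leaves a fixed neighbourhood of $x$.

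(b) The claim is clear if some $x(i)>1$. Otherwise $f(x)-c\mathbf 1\ge\min\{a,1-c\}\mathbf 1$ by unimodality. There are then no deficits, so $x-c\mathbf 1\ge\min\{a,1-c\}Q^T\mathbf 1$. The largest row sum of $Q^T$ is at least $\lambda^T$.

(c) By (6), no entry of a steady state lies in $(0,1)$. So $f(x)\le\mathbf 1<c\mathbf 1$, and no transport occurs near $x$. Each entry is therefore a fixed point of $f$, namely 0 or 1, and both are repelling. ∎

### Proof of Theorem 3

*Step 1: the scalar equation.* Let $\mathbb E$ denote the average over $p_k$, so that $\mathbb Ek=2m$. Put $X=c+ks$, $\bar X=c+2ms$ and $Y=e^{4(1-X)}$. The function $H$ is bounded and continuously differentiable, and $H(0)>0$. So a positive root of (4) exists.

At any positive root,

$$\bar X\le\mathbb Ef(X)=\mathbb E[XY]\le\bar X\,\mathbb EY ,$$

where the last inequality holds because $Y$ decreases with $X$. Thus $\mathbb EY\ge1$. Since $f'(X)<Y$,

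$$2msH'(s)=\mathbb E[(X-c)f'(X)]<\mathbb Ef(X)-c\,\mathbb EY\le2mH(s).$$

So $e^{-\theta}H'<1$ at every root. Hence the root is unique, it depends continuously on $\theta$, and $\Lambda<1$.

Now let $\theta=0$, so that $\mathbb Ef(X)=\bar X$. The least value of $X$ is $X_0=c+ms>\bar X/2$. Jensen's inequality gives $\bar X\ge X_0e^{4(1-\bar X)}$. Hence $\bar X>1-\frac14\ln2$ and $X_0>1/4$.

On $[1/4,\infty)$ we have $f(x)\ge4-3x$. This follows from convexity for $x\ge1/2$, and from $f\ge e^2/2>13/4$ on $[1/4,1/2]$. Averaging gives $\bar X\ge1$. Therefore

$$-\Lambda=\frac1{2m}\mathbb E\Big[k\Big(4-\frac1X\Big)f(X)\Big]\ge\frac12\Big(4-\frac1{X_0}\Big)\bar X>2\bar X-1\ge1 .$$

By continuity, $\Lambda<-1$ for small $\theta$. The bound $H'\ge-e^2$ gives $\Lambda>-1$ for $\theta>2$. As $c\to1$ we have $s^*\le H(0)\to0$, so $H'(s^*)\to-3$ by dominated convergence. This proves (c).

*Step 2: the spectrum of the network.* We use two known results for fixed $m\ge2$.

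- The fraction of nodes of degree $k$ tends in probability to $p_k$ [10].
- There is $\alpha_0>0$ such that, with high probability, every set of $j\le N/2$ nodes has at least $\alpha_0j$ boundary links. This was proved in [13] for a close variant of the construction, and in [14] for the standard one.

A set of $j$ nodes contains at most $mj$ links, so the conductance is bounded below. By Cheeger's inequality [15], the second eigenvalue of the random walk is at most a constant $\gamma<1$. Writing $\langle\cdot\rangle$ for the average with weights $k_i/V$, this means

$$\mathcal E(v)\ge(1-\gamma)V\big(\langle v^2\rangle-\langle v\rangle^2\big). \tag{10}$$

We must also exclude eigenvalues near $-1$, and we use their familiar link with large cuts [16]. Fix a two-colouring of the nodes and a small $\varepsilon>0$, and reveal the links in order. While at most $\varepsilon N$ links join equal colours, the total degrees of the two colours differ by at most $2\varepsilon N+1$. Each link after the first $\sqrt\varepsilon N$ then joins different colours with conditional probability at most $\frac12+O(\sqrt\varepsilon)$. So the probability of ending with at most $\varepsilon N$ equal-colour links is at most

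$$\sum_{j\le\varepsilon N}\binom{mN}{j}\Big(\tfrac12+O(\sqrt\varepsilon)\Big)^{(m-2\sqrt\varepsilon)N}\le2^{-3N/2}.$$

With high probability, all $2^N$ colourings therefore have more than $\varepsilon N$ such links.

Suppose the walk has an eigenfunction $v$ with eigenvalue $-1+\eta$ and $\langle v^2\rangle=1$. Then $\mathcal E(|v|)\le\sum_{\text{links}}(v_i+v_j)^2=\eta V$. By (10), $\langle(|v|-1)^2\rangle=O(\eta)$. Replacing $v$ by its sign thus leaves $\sum_{\text{links}}(v_i+v_j)^2=O(\eta V)$. This is a colouring with $O(\eta N)$ equal-colour links, so $\eta$ is bounded below.

After increasing $\gamma$, all eigenvalues other than 1 lie in $[-\gamma,\gamma]$. From here on we argue along any sequence of networks with this property and with limiting degree distribution $p_k$.

*Step 3: the slow mode.* Let $\phi\ge0$ be the left Perron vector of $Q$ with $\langle\phi^2\rangle=1$. It vanishes on $S$ and attains the maximum in (5). Testing (5) with the indicator of the closed nodes gives $\tau\ge V/k_S-1$. By Cauchy–Schwarz, $\langle\phi\rangle^2\le1-k_S/V$, so (10) gives $\tau\le V/((1-\gamma)k_S)$. Thus $\tau$ has order $N/k_S\ge\ln^3N$. By (10) again, $\langle(\phi-1)^2\rangle\to0$.

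The right Perron vector $\psi=A\phi/\lambda$ equals $k_i\phi_i$ on closed nodes. Its sum over open nodes is $(\lambda^{-1}-1)V\langle\phi\rangle=o(N)$. Hence $\phi^\top\psi=V$ and $\sum_i|\psi_i-k_i|=o(N)$. If $S$ is empty, take $\lambda=1$, $\phi=\mathbf 1$ and $\psi_i=k_i$.

By interlacing, the other eigenvalues of the closed block lie in $[-\gamma,\gamma]$. The open rows of $Q^t$ come from the closed block of $Q^{t-1}$ by one multiplication with $Q$. So

$$Q^t=\lambda^t\psi\phi^\top/V+E_t,\qquad\|E_t\|_1\le N^{O(1)}\gamma^{t-1}\quad(t\ge1). \tag{11}$$

Put $t_1=\lceil\ln^{3/2}N\rceil$ and $t_2=\lceil\ln^2N\rceil$, and note that $\lambda^{t_2}\to1$. Call a term *negligible* if it is smaller than every inverse power of $N$. Then $\sum_{t\ge t_1}(t+1)\|E_t\|_1$ is negligible.

Split the sums in (2) at $t_1$, and use $\sum_{t\ge t_1}(t+1)\lambda^t=(t_1+\tau)\sum_{t\ge t_1}\lambda^t$. This gives $K\le\tau+t_1+o(1)$. Together with (3) and Lemma 2, it proves (a).

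*Step 4: the steady states.* Put $M=c+NB$. By (6), $F$ maps the cube $[\min\{c,f(M)\},M]^N$ into itself. Brouwer's theorem gives a positive steady state.

Let $x$ be any positive steady state, and put $u=x-c\mathbf 1\ge0$ and $z=f(x)-c\mathbf 1$. Then $z\ge a\mathbf 1-Lu$. Each transport step lowers $\phi^\top z_t$ by $(1-\lambda)\phi^\top z_t^+$, which lies between 0 and $(1-\lambda)BV$. In particular $\phi^\top u\le\phi^\top z$, and so

$$\sigma:=\frac{\phi^\top z}V\ge\frac{a\,\phi^\top\mathbf 1}{(1+L)V}\longrightarrow\frac a{2m(1+L)}>0 .$$

By (6) and (11), $u\le B\psi$ up to a negligible term. Thus $z\ge\frac a2\mathbf 1-LB\psi$. Use this bound for $t<t_1$, and (11) for $t_1\le t\le t_2$. Up to a negligible term,

$$\sum_{t\le t_2}Q^tz\ge\frac a2\mathbf 1+\big[(t_2-t_1)\lambda^{t_2}\sigma-t_1LB\big]\psi .$$

The bracket is positive for large $N$, so $x$ is $t_2$-refilled.

Consequently $u=Q^{T-t_2}z_{t_2}=s\psi$ up to a negligible term, where

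$$s=\lambda^{T-t_2}\phi^\top z_{t_2}/V=e^{-\theta}\sigma+o(1).$$

Now substitute $u$ into $\sigma=V^{-1}\sum_i\phi_i[f(c+u_i)-c]$. The map $f$ is bounded and Lipschitz, so Step 3 lets us replace $\phi_i$ by 1 and $u_i$ by $k_is$, with error $o(1)$. Convergence of the degree distribution then gives $\sigma=H(s)+o(1)$. Since $0\le s\le B$ and the root of (4) is unique, $s\to s^*$. This proves the profile in (b).

*Step 5: stability.* Since $V=2mN$ and $\sum kp_k=2m$, the degree distribution weighted by $k_i/V$ converges to $kp_k/2m$. Together with $\langle(\phi-1)^2\rangle\to0$ and the boundedness and continuity of $f'$, this gives

$$V^{-1}\sum_i\phi_i\psi_if'(x(i))\to H'(s^*).$$

Take a perturbation $\delta$ so small that $x+\delta$ is $t_2$-refilled and each secant slope is within $1/N$ of $f'(x(i))$. Write $\delta=\alpha\psi+\zeta$ with $\phi^\top\zeta=0$. By (7) and (11), its image has components

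$$\alpha'=\lambda^{T-t_2}\phi^\top\Pi D\delta/V,\qquad\zeta'=E_{T-t_2}\Pi D\delta .$$

Lemma 1(iii) gives $\lambda^{t_2}\phi^\top\le\phi^\top\Pi\le\phi^\top$ and $\|\Pi\|_1\le1$. Also $\max_i\phi_i\le\sqrt V$. Hence, for some $\varepsilon_N\to0$,

$$|\alpha'-\Lambda\alpha|+\|\zeta'\|_1\le\varepsilon_N\big(|\alpha|+\|\zeta\|_1\big).$$

If $|\Lambda|<1$, the norm $|\alpha|+\|\zeta\|_1$ contracts. If $\Lambda<-1$, the cone $\|\zeta\|_1\le|\alpha|$ is preserved, and in it $|\alpha|$ grows geometrically until the orbit leaves the neighbourhood. This completes (b). ∎

### Proof of Theorem 4

Let $(\Delta v)_i=\sum_jA_{ij}(v_i-v_j)$. Let $w$ vanish on $S$ and satisfy $\Delta w=1$ on the closed nodes. Write $\ell_{\max}$ for the diameter.

**Lemma 3.** *On any tree with any nonempty set of open nodes, $K\le2\max w+\ell_{\max}+2$.*

*Proof.* Fix a closed node $i$. Let $g\ge0$ be the Green function that vanishes on $S$, with $\Delta g=1$ at $i$ and $\Delta g=0$ at the other closed nodes. Then

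$$w_i=\sum_lg_l,\qquad W_i=k_iw_i,\qquad(\mathcal GW)_i=k_i\sum_lk_lg_lw_l .$$

Root the tree at $i$. For $j\ne i$, let $j'$ be its parent, and let $\mathcal B_j$ consist of $j$ and its descendants. Summing $g\Delta w-w\Delta g$ over $\mathcal B_j$ gives $g_{j'}w_j-g_jw_{j'}=\sum_{l\in\mathcal B_j}g_l$. Therefore

$$\sum_lk_lg_lw_l=g^\top\Delta w+g^\top Aw=w_i+2\sum_{j\ne i}g_jw_{j'}+\sum_l\operatorname{dist}(i,l)\,g_l\le(1+2\max w+\ell_{\max})\,w_i .$$

This bounds the ratio in (2) at closed nodes. The identities $W=\mathbf 1+QW$ and $\mathcal GW=W+Q\mathcal GW$ show that the ratio at an open node exceeds this bound by at most one. ∎

*Geometry of the random tree.* Let $h_j$ be the distance of node $j$ from the initial pair $\{1,2\}$. Fix $y>0$. When node $n+1$ is added, the expectation of $\sum_ik_iy^{h_i}$ is multiplied by $1+(1+y)/(2n-2)$. It follows that

$$\mathbb E\,y^{h_j}=O\big(j^{(y-1)/2}\big). \tag{12}$$

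Markov's inequality now recovers two classical facts (see [17]). Taking $y=2$ gives $\ell_{\max}=O(\ln N)$ with high probability. Taking $y$ on either side of 1 shows that a uniformly chosen node has depth $(\frac12+o(1))\ln N$ with high probability.

For $j\ge3$, let $N_j$ count $j$ and its descendants in the order of growth. Their total degree is $2N_j-1$. As the tree size $n$ grows, $(4N_j^2-1)/(n(n-1))$ is therefore a martingale. Since $3N_j^2\le4N_j^2-1$, at size $N$ we get $\mathbb E[(N_j/N)^2\mid h_j]\le1/(j(j-1))$. By (12) with $y=2$,

$$\mathbb E\max_{j:\,h_j=h}(N_j/N)^2\le\sum_{j\ge3}\frac{\mathbb P(h_j=h)}{j(j-1)}=O(2^{-h}).$$

So $Z=\sum_{h\ge1}\max_{h_j=h}N_j/N$ has bounded expectation.

Let $b_e$ be the number of nodes on the smaller side of a link $e$, and put $\Gamma=2Z+1$. A path consists of at most two ancestral chains and the initial link. So $\sum_eb_e\le\Gamma N$ along every path, and in particular $\ell_{\max}\le\Gamma N$. A centroid has depth at most $2Z$, because $N_j\ge N/2$ along its ancestral chain.

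*Parts (a) and (b).* Let $o$ be the open node, and let $n_e$ count the nodes that link $e$ separates from $o$. Summing $\Delta w=1$ over these nodes shows that $w$ increases by $n_e$ across $e$. On the path from $o$ to the centroid $n_e=N-b_e$, and elsewhere $n_e=b_e$. So $\max w\le N(d+\Gamma)$, and Lemma 3 gives

$$K\le2Nd+3\Gamma N+2. \tag{13}$$

For $d\ge1$, let $v_i$ count the links of that path which separate $i$ from $o$. Then $\mathcal E(v)=d$, and $v=d$ on a set of total degree at least $N-1$. Summing over the links of the path,

$$\sum_ik_iv_i=\sum_e(2n_e-1)\ge Vd-2\Gamma N .$$

Using (5), and $v_i^2\ge2dv_i-d^2$ for the second bound, we obtain

$$\tau\ge(N-1)d,\qquad\tau\ge2(N-1)d-4\Gamma N. \tag{14}$$

For $d=0$, test (5) with the indicator of the side of the initial link $e$ that does not contain $o$. This gives $\tau\ge2b_e-1$. The two sides of this link form a Pólya urn, whose limiting proportion has the Beta$(\frac12,\frac12)$ law. So $b_e/N$ is bounded away from zero in probability.

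As $\Gamma$ is bounded in probability and does not depend on $o$, (3), (13) and (14) prove (a). For a uniformly chosen open node, $d=(\frac12+o(1))\ln N$, which proves (b).

*Part (c), upper bound.* A set of nodes is determined, up to complement, by its boundary links. So at most $2N^b$ sets have $b\ge1$ boundary links. A set of more than $2b\ln N/f^{open}$ nodes is entirely closed with probability at most $N^{-2b}$. By a union bound, with high probability $S$ is nonempty and every set of closed nodes has at most $2\ln N/f^{open}$ nodes per boundary link.

Apply this to the level sets of the function $g$ in Lemma 3:

$$w_i=\int_0^\infty\#\{l:g_l>y\}\,dy\le\frac{2\ln N}{f^{open}}\sum_{j\ne i}|g_{j'}-g_j| .$$

The numbers $-(\Delta g)_l$ for $l\ne i$ are nonnegative and sum to one. Their sum over $\mathcal B_j$ is $g_{j'}-g_j$. Each node belongs to at most $\ell_{\max}$ of the sets $\mathcal B_j$, so the last sum in the display is at most $\ell_{\max}=O(\ln N)$. Lemma 3 and (3) give the upper bound.

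*Part (c), lower bound.* From size $\lceil N/2\rceil$, grow the tree in continuous time, each node gaining children at a rate equal to its degree [18]. The time needed to reach size $N$ has mean tending to $\frac12\ln2$ and variance tending to zero. So it lies in $(\frac14,\frac12)$ with high probability.

Put $\ell=\lfloor\ln N/(2\ln\ln N)\rfloor$. For each starting node, consider the event that:

- its first new child is born before time $1/8$;
- within a further time $1/8$, this child's family grows into a chain of $\ell$ closed nodes, each the child of the previous one;
- the family has no other births before time $1/2$.

The tip of the chain gives birth at rate 1, and the whole chain at rate at most $2\ell$. So the event has probability at least

$$(1-e^{-1/8})\,\frac{8^{-(\ell-1)}}{(\ell-1)!}\,e^{-\ell}\,(1-f^{open})^\ell\ge N^{-1/2-o(1)} .$$

Given the starting tree, these $\lceil N/2\rceil$ events are independent, so one of them occurs with high probability. Put $v=1,2,\dots,\ell$ along the resulting chain and $v=0$ elsewhere. Then (5) gives $\tau\ge\ell^2/3$, and (3) completes the proof. ∎
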